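\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\w}{\omega_1}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\GG}{\mathbf{G}}

\begin{document}
\title{A Short Proof of the Abraham--Shelah Theorem on $L(Q^{MM})$
and $\Delta^2_2$ Well-Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abraham and Shelah showed that any subset of $\w$ can be made part of the
unique model of a fixed Magidor--Malitz sentence, by a small forcing that
adds no reals. We give a simpler proof, in which no tree is ever
specialized. The model is coded by a triangle-free graph of Suslin trees,
and unwanted trees are destroyed by a poset ordered by inclusion.
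\end{abstract}

\section*{Preface}

Woodin asked whether CH together with large cardinals rules out a
$\Sigma^2_2$ well-order of the reals. Abraham and Shelah [1993] showed that
it does not, by way of a theorem on the logic $L(Q^{MM})$ of Magidor and
Malitz [1977]. In this logic, $Qxy\,\varphi(x,y)$ says that $\varphi$ holds
of all pairs of distinct members of some uncountable set.

\begin{thmA}[Abraham and Shelah]
There is a sentence $\psi$ of $L(Q^{MM})$, with a unary predicate $P$ among
its symbols, for which the following holds. Assume $\diamondsuit$ and let
$\mathsf P\subseteq\w$.
\begin{enumerate}
\item Some expansion $M$ of $(\w,<,\mathsf P)$, with $P^M=\mathsf P$,
satisfies $\psi$.
\item If also $2^{\aleph_1}=\aleph_2$, then some $\aleph_2$-c.c.\ poset of
size $\aleph_2$ adds no reals and forces that $M$ is, up to isomorphism, the
unique model of $\psi$.
\end{enumerate}
\end{thmA}

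In the extension $L(Q^{MM})$ is not countably compact, and for a suitable
$\mathsf P$ the reals have a $\Delta^2_2$ well-order
(Section~\ref{s:cor}).

The only other account of the theorem that we know is Golshani [2023]. It
changes the specializing poset, and quotes the construction of the trees and
the decoding from the original paper. We keep the plan of Abraham and Shelah:
build Suslin trees that carry a code, destroy the other Suslin trees, and
show that no false code survives. Each of the three steps becomes simpler.

\begin{itemize}
\item \emph{The trees.} The original construction carries rational-valued
specializing functions on finite products of trees. We only ask that nodes
of certain pairs of trees be almost disjoint.

\item \emph{The forcing.} The original poset needs a lemma on dispersed sets,
an extension lemma, a lemma on adding promises, and separate main lemmas for
properness and for keeping Suslin trees. The working part of our conditions
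is just a countable set of nodes. One density lemma and one fusion lemma give
all the properties of the poset.

\item \emph{The code.} The original decoding is a nine-step analysis of a
table of quadruples and quintuples. For categoricity the code must then be
built together with the trees that it describes. We use pairs only. The
absence of triangles gives the decoding in a few lines, and the code is
fixed before the trees are built.
\end{itemize}

Besides textbook facts we quote only Shelah's general theorems on countable
support iterations, on which the original proof also rests. They are stated
in Section~\ref{s:pre}. Section~\ref{s:trees} builds the trees,
Sections~\ref{s:limit}--\ref{s:model} give the forcing, and
Sections~\ref{s:graphs} and~\ref{s:code} give the coding.

Several ideas are borrowed. Suslin trees whose derived trees are all Suslin
are due to Jensen (see Devlin and Johnsbr\aa ten [1974]), and promises to
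Shelah [1998, Chapter V]. Our poset is a variant of the P-ideal forcing of
Abraham and Todor\v{c}evi\'c [1997] and Todor\v{c}evi\'c [2000], and its
generic object is the one by which their dichotomy refutes Suslin trees.
Preserving a Suslin tree by turning counterexamples into a promise is an idea
of Abraham and Shelah [1993, Section 4]. Two known results are reproved:
Theorem~\ref{t:limit} (Abraham and Shelah [1993], Miyamoto [1993]), by the
usual argument, and Lemma~\ref{l:iso} (Abraham and Shelah [1985], [1993]), by
mutual genericity. Coding relations in graphs by attaching finite pieces goes
back to Hedrl\'{\i}n and Pultr [1965], and obtaining rigidity from ladders to
Vop\v{e}nka, Pultr and Hedrl\'{\i}n [1965].

\section{Preliminaries}\label{s:pre}

A \emph{tree} has height $\w$ and countable levels. Each node has extensions
on all higher levels and has two incomparable extensions, and a node of limit
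level is determined by its predecessors. We write $T_\alpha$ for a level,
$T_{<\alpha}$ for the part below it, and $t\rest\alpha$ for the predecessor
of $t$ in $T_\alpha$. The \emph{cone} $T[t]$ consists of the nodes comparable
with $t$. The levelwise product is denoted $S\otimes T$. Two trees are
\emph{club-isomorphic} if their restrictions to some club of levels are
isomorphic.

A tree is \emph{Suslin} if it has no uncountable antichain, and \emph{nowhere
Suslin} if none of its cones is Suslin. Neither property is affected by
restriction to an unbounded set of levels, and a subproduct of a Suslin
product is Suslin. We say that $S$ \emph{adds a branch} to $T$ if some node
of $S$ forces that $T$ has a cofinal branch.

A \emph{submodel} is a countable $N\prec H(\theta)$, where $\theta$ is large
and regular, and $\delta_N=N\cap\w$. In posets other than trees, $q\le p$
means that $q$ is stronger. We use these standard facts.
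\begin{itemize}
\item A tree is Suslin iff each of its dense open subsets includes a level.
Hence an uncountable downward closed subset of a Suslin tree includes a cone.
Also, if $S\in N$ is Suslin, then each node of $S_{\delta_N}$ determines an
$N$-generic branch.
\item A downward closed set that meets every level of a tree in a finite
nonempty set includes a cofinal branch, by compactness.
\item Two mutually generic extensions of a model intersect in that model
(Solovay).
\end{itemize}

Next come the results on iteration. The first is the lemma behind the
preservation of properness (Shelah [1998, Chapter III], Abraham [2010,
Section 2]). The generic filter of $P_\alpha$ is denoted $\GG_\alpha$.

\begin{lemma}\label{l:proper}
Let a submodel $N$ contain a countable support iteration
$\langle P_\xi:\xi\le\lambda\rangle$ of proper posets and ordinals
$\alpha\le\beta\le\lambda$. Suppose $q$ is $(N,P_\alpha)$-generic and forces
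that $\dot r\in P_\beta\cap N$ and $\dot r\rest\alpha\in\GG_\alpha$. Then
some $(N,P_\beta)$-generic $q'$ with $q'\rest\alpha=q$ forces
$\dot r\in\GG_\beta$.
\end{lemma}

A \emph{tower} is a continuous increasing sequence
$\langle N_\xi:\xi\le\alpha\rangle$ of submodels, where $\alpha<\w$ and
$\langle N_\eta:\eta\le\xi\rangle\in N_{\xi+1}$ for $\xi<\alpha$. Consider
three properties of a poset $Q$. All submodels mentioned in them contain $Q$.
\begin{itemize}
\item[(I1)] For every tower, each $p\in Q\cap N_0$ has an extension which is
$(N_\xi,Q)$-generic for all $\xi\le\alpha$.

\item[(I2)] There is a formula $\Psi$ as follows. Given a submodel $N$,
$p\in Q\cap N$ and $X\subseteq N$, let $\mathcal G_X$ be the set of
$N$-generic filters $g\subseteq Q\cap N$ such that $p\in g$ and
$(N,\in,Q,g,X)\models\Psi$. For fixed $N$ and $p$, any countably many of the
sets $\mathcal G_X$ have a common member, and for some $X$ every member of
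$\mathcal G_X$ has a lower bound in $Q$.

\item[(I3)] If $\pi:N\to N'$ is an isomorphism of submodels with $\pi(Q)=Q$,
then each $p\in Q\cap N$ belongs to an $N$-generic filter $g$ such that
$g\cup\pi[g]$ has a lower bound in $Q$.
\end{itemize}
Property (I1) is $\alpha$-properness for all $\alpha<\w$. Property (I2) is
$\mathbb D$-completeness for a simple $\aleph_1$-completeness system.
Property (I3) is a strong form of the $\aleph_2$-p.i.c.

\begin{theorem}[{Shelah [1998], V.7.1 and VIII.2.4}]\label{t:shelah}
A countable support iteration of posets with \textup{(I1)} and \textup{(I2)}
adds no reals. Under CH, a countable support iteration of length at most
$\omega_2$ of posets with \textup{(I3)} is $\aleph_2$-c.c.
\end{theorem}

\section{Construction of Suslin trees along a graph}\label{s:trees}

Call two vertices of a graph \emph{opposed} if they are distinct and not
adjacent. Thus a clique is a set with no opposed pair. A family of trees
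$S^i$, indexed by the vertices, \emph{represents} the graph if
$S^i\otimes S^j$ is Suslin for adjacent $i,j$ and nowhere Suslin for opposed
$i,j$. A \emph{clique product} of the family is a tree
\[
S^{j_1}[z_1]\otimes\dots\otimes S^{j_n}[z_n]\qquad(n\ge1),
\]
where the $z_l$ have the same level, the pairs $(j_l,z_l)$ are distinct, and
the \emph{support} $\{j_1,\dots,j_n\}$ is a clique. Cones and subproducts of
clique products are clique products.

Two binary sequences \emph{meet at} $\xi$ if both have value $1$ at $\xi$.

\begin{theorem}\label{t:trees}
Assume $\diamondsuit$ and let $G$ be a graph on $\w$. There are trees
$S^i\subseteq 2^{<\w}$, for $i<\w$, such that:
\begin{itemize}
\item[(a)] every node of $S^i$ of level at least $i$ has both immediate
successors;
\item[(b)] for opposed $i,j$, any $x\in S^i$ and $y\in S^j$ meet only
finitely often;
\item[(c)] every clique product is Suslin.
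\end{itemize}
These trees represent $G$, and they do so in every extension which preserves
$\w$ and \textup{(c)}.
\end{theorem}

\begin{proof}
Fix an enumeration $\langle h_\xi:\xi<\w\rangle$ of $H(\w)$ without
repetitions, and a diamond sequence. Let $Z_\delta$ consist of those $h_\xi$
for which $\xi$ is in the $\delta$th set of the diamond sequence.

We build all the trees together, level by level. For $\alpha\le i$ the only
node of $S^i_\alpha$ is the zero sequence. The other successor levels are
given by (a). We maintain (b) and the following, for all levels
$\beta<\alpha$.
\begin{itemize}
\item[$(*)$] Given $x\in S^i_\beta$ and finitely many nodes of level $\alpha$
in trees whose indices are opposed to $i$, some extension of $x$ in
$S^i_\alpha$ meets none of them in $[\beta,\alpha)$.
\end{itemize}
At a successor level (b) is clear, and $(*)$ follows by appending $0$.

Let $\delta$ be a limit. An \emph{approximation} of level $\alpha<\delta$ is
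a finite sequence of pairs $(i_k,x_k)$ with $i_k<\delta$ and
$x_k\in S^{i_k}_\alpha$. To extend it, first extend the $x_k$ to a common
level so that those with opposed indices have no new meetings, and then
append any further pairs. Note that we may prescribe the extensions of any
set of coordinates whose indices form a clique: the remaining coordinates can
then be extended one at a time by $(*)$.

Each of the following countably many demands can therefore be met by
extending any given approximation.
\begin{enumerate}
\item For $\beta<\delta$: the level is at least $\beta$.
\item For $i,\beta<\delta$, $x\in S^i_\beta$ and $m<\omega$: the length is at
least $m$, and there is a coordinate $(i,x')$ with $x'\supseteq x$ which,
from $\beta$ on, meets no $x_k$ with $k<m$ and $i_k$ opposed to $i$. (Append
a node given by $(*)$.)
\item For a clique product $B=\bigotimes_{l=1}^nS^{j_l}[z_l]$ such that the
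$j_l$ and the level of the $z_l$ are below $\delta$ and $Z_\delta$ is a dense
subset of $B_{<\delta}$, and for distinct $k_1,\dots,k_n$: these coordinates
exist, the level is at least that of the $z_l$, and if $i_{k_l}=j_l$ and
$x_{k_l}\supseteq z_l$ for all $l$, then $(x_{k_1},\dots,x_{k_n})$ extends a
member of $Z_\delta$.
\end{enumerate}
Take an $\omega$-sequence of successive extensions meeting all the demands.
Let $b_k$ be the union of the nodes in coordinate $k$, and put
$S^i_\delta=\{b_k:i_k=i\}$ for $i<\delta$. Demand 2 gives $(*)$. Clause (b)
persists, because opposed coordinates have no new meetings once both are
present.

For (c), let $D$ be dense open in a clique product $B$. There are arbitrarily
large limits $\delta$ for which $Z_\delta=D\cap B_{<\delta}$ and this set is
dense in $B_{<\delta}$. A node of $B_\delta$ has the form
$(b_{k_1},\dots,b_{k_n})$ with $i_{k_l}=j_l$, and the $k_l$ are distinct since
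the pairs $(j_l,z_l)$ are. So $B_\delta\subseteq D$ by demand 3.

Finally, if $i,j$ are adjacent then $S^i\otimes S^j$ is a clique product. Let
them be opposed. By (a), for each $n$ the pairs that meet at least $n$ times
are dense open in $S^i\otimes S^j$. A Suslin cone would have a node in all
these sets, contrary to (b).
\end{proof}

\section{Suslin trees at limit stages}\label{s:limit}

\begin{theorem}\label{t:limit}
Let $\langle P_\alpha:\alpha\le\lambda\rangle$ be a countable support
iteration of proper posets, with $\lambda$ a limit. If each $P_\alpha$ with
$\alpha<\lambda$ forces that the tree $S$ is Suslin, then so does
$P_\lambda$.
\end{theorem}

\begin{proof}
We take the posets to be separative. Let $p\in P_\lambda$, let $\dot D$ name
a dense open subset of $S$, and take a submodel $N$ containing all this. List
$S_{\delta_N}$ as $\{s_n:n<\omega\}$, and let $0=\alpha_0<\alpha_1<\cdots$ be
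cofinal in $N\cap\lambda$. We choose $(N,P_{\alpha_n})$-generic conditions
$q_n$, with $q_{n+1}\rest\alpha_n=q_n$, and names $\dot r_n$ such that
\[
q_n\Vdash\ \dot r_n\in P_\lambda\cap N\ \text{ and }\
\dot r_n\rest\alpha_n\in\GG_{\alpha_n}.
\]
Start with the trivial $q_0$ and with $\dot r_0=\check p$.

Given $q_n$ and $\dot r_n$, work in $V[\GG_{\alpha_n}]$ with
$q_n\in\GG_{\alpha_n}$. The set
\[
\{s\in S:\text{some $r\le r_n$ with $r\rest\alpha_n\in\GG_{\alpha_n}$
forces $s\in\dot D$}\}
\]
is dense open and belongs to $N[\GG_{\alpha_n}]$. As $S$ is still Suslin, it
includes a level $S_\gamma$ with $\gamma<\delta_N$. By elementarity and the
genericity of $q_n$, there is a witness $r$ for $s_n\rest\gamma$ in $N$. It
forces $s_n\in\dot D$. Let $\dot r_{n+1}$ name it, and obtain $q_{n+1}$ by
applying Lemma~\ref{l:proper} to $\dot r_{n+1}\rest\alpha_{n+1}$.

Put $q=\bigcup_nq_n$. If $q'\le q$ decides $\dot r_n$ to be $r$, then
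$q'\rest\alpha_m\le r\rest\alpha_m$ for all $m\ge n$. The support of $r$ lies
in $N$, so $q'\le r$. Hence $q$ forces every $\dot r_n$ into the generic
filter. So $q\le p$ and $q\Vdash S_{\delta_N}\subseteq\dot D$.
\end{proof}

\section{How to add an antichain without adding reals}\label{s:poset}

In this section and the next, $T$ is a tree whose nodes are countable
ordinals, and \emph{we assume that some Suslin tree adds no branch to $T$}.
We shall add an uncountable subset of $T$ which has only finitely many
members below each node.

Let $t\dn$ be the set of nodes strictly below $t$, and let
$F\dn=\bigcup_{t\in F}t\dn$. A set is \emph{small} if it is included in
$F\dn$ for a finite $F\subseteq T$.

\begin{defn}
A \emph{requirement} is a countable family $R$ of small sets. A set
$a\subseteq T$ \emph{fulfills} a family $R$ if it is disjoint from some
member of $R$. Put $R\rest\delta=\{K\cap T_{<\delta}:K\in R\}$. A set
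$\Gamma$ of requirements is \emph{fulfilled} if all its members are, and it
is a \emph{promise} if:
\begin{itemize}
\item[(P1)] $\{R\rest\delta:R\in\Gamma\}$ is countable for each $\delta<\w$;
\item[(P2)] whenever a countable set $a$ fulfills $\Gamma$, so does
$a\cup\{t\}$ for all but countably many $t\in T$.
\end{itemize}
\end{defn}

A countable union of promises is a promise. For each $t$, the cofinite
subsets of $t\dn$ form a requirement, which $a$ fulfills iff $a\cap t\dn$ is
finite. These requirements make up a promise $\Gamma_0$; here (P1) holds
because the levels of $T$ are countable.

\begin{defn}
The poset $Q=Q(T)$ consists of the pairs $p=(a_p,\Gamma_p)$ where
$\Gamma_p\supseteq\Gamma_0$ is a promise and $a_p$ is a countable subset of
$T$ fulfilling it. Put $q\le p$ if $a_q\supseteq a_p$ and
$\Gamma_q\supseteq\Gamma_p$. For $K\subseteq T$, write $q\le_Kp$ if $q\le p$
and $a_q\cap K\subseteq a_p$.
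\end{defn}

The weakest condition determines the family of all sets $t\dn$, and this
family determines $T$. So $T$ is definable from $Q$.

\begin{lemma}[Density]\label{l:density}
Let $S$ be a Suslin tree that adds no branch to $T$. Let $E$ be dense open in
the product forcing $S\times Q$, and let $p\in Q$. There is $\gamma<\w$ such
that for every $s\in S_\gamma$ and every finite $F\subseteq T_\gamma$, some
$q\le_{F\dn}p$ satisfies $a_q\subseteq T_{<\gamma}$ and $(s,q)\in E$.
\end{lemma}

\begin{proof}
Call a pair $(s,F)$, of any level $\gamma$, \emph{bad} if there is no such
$q$. The restriction of a bad pair to a lower level is bad, since a $q$ that
works for the restriction works for the pair. Suppose that there are bad
pairs on all levels. Their first coordinates form an uncountable downward
closed set, which includes a cone $S'$ of $S$. Put
\[
R_s=\{F\dn\setminus a_p:(s,F)\text{ is bad}\},\qquad
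\Delta=\{R_s:s\in S'\}.
\]
Clearly $a_p$ fulfills $\Delta$. We show that $\Delta$ is a promise.

(P1). Fix $\delta$, and consider nodes $s\in S'$ of level at least $\delta$.
The family $R_s\rest\delta$ can only shrink as $s$ grows. It is included in
the countable family of all $F\dn\setminus a_p$ with $F\subseteq T_\delta$
finite. For each $K$ in the latter, the minimal $s$ with
$K\notin R_s\rest\delta$ form an antichain. All these antichains lie below
one level $\varepsilon>\delta$. Above that level,
$R_s\rest\delta=R_{s\rest\varepsilon}\rest\delta$.

(P2). Let $a$ fulfill $\Delta$. For $s\in S'$ put
\[
W_s=\bigcap\{F\dn:(s,F)\text{ is bad and }a\cap F\dn\subseteq a_p\}.
\]
The family being intersected is nonempty, so $W_s$ is downward closed and has
finite levels. If $t\notin W_s$, then $a\cup\{t\}$ fulfills $R_s$. Since
restrictions of bad pairs are bad, $W_s$ can only grow with $s$. An increasing
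$\w$-sequence of finite sets is eventually constant, so the union of the
$W_s$ along a generic branch of $S'$ still has finite levels. That union is
bounded in height, as $S$ adds no branch to $T$. By the c.c.c., a single
bound $\eta<\w$ is forced. Thus $W_s\subseteq T_{<\eta}$ for all $s\in S'$,
which gives (P2).

Now take $(s,q)\in E$ with $s\in S'$ and $q\le(a_p,\Gamma_p\cup\Delta)$.
Extend $s$ so that $a_q$ lies below its level. Since $a_q$ fulfills $R_s$, we
have $q\le_{F\dn}p$ for some bad pair $(s,F)$. This is a contradiction.
\end{proof}

\subsection{Fusion}

Let $N$ be a submodel containing $Q$, and let $\delta=\delta_N$. Then
$T\cap N=T_{<\delta}$. Call $K\subseteq T$ \emph{$N$-small} if for each
$\gamma<\delta$ there is a finite $F\subseteq T_\gamma$ with
$K\cap T_{<\gamma}\subseteq F\dn$. Small sets are $N$-small, and so are finite
unions of $N$-small sets.

\begin{corollary}\label{c:step}
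Let $p\in Q\cap N$ and let $K$ be $N$-small.
\begin{itemize}
\item[(a)] If $S,E\in N$ are as in Lemma~\ref{l:density} and $s\in S_\delta$,
there is $q\le_Kp$ in $N$ with $(s,q)\in E$.
\item[(b)] If $D\in N$ is dense open in $Q$, there is $q\le_Kp$ in $D\cap N$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take the ordinal $\gamma$ of the lemma in $N$, and cover
$K\cap T_{<\gamma}$ by $F\dn$ with $F\subseteq T_\gamma$ finite. The pair
$(s\rest\gamma,F)$ is in $N$, so a $q$ for it can be found in $N$. For (b),
argue in the same way with $E=S\times D$, where $S$ is any Suslin tree adding
no branch to $T$. The conclusion of the lemma then does not mention $S$, so
$S$ need not be in $N$.
\end{proof}

A \emph{task} over $N$ is a pair $(r,R)$ where $r\in Q\cap N$, $R$ is a
countable family of $N$-small subsets of $T_{<\delta}$, and $a_q$ fulfills
$R$ for every $q\le r$ in $N$. For a filter $g\subseteq Q\cap N$, put
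$a_g=\bigcup_{q\in g}a_q$ and $\Gamma_g=\bigcup_{q\in g}\Gamma_q$. Say that
$g$ \emph{completes} the task if $r\notin g$ or $a_g$ fulfills $R$.

The pairs $(r,R\rest\delta)$ with $r\in Q\cap N$ and $R\in\Gamma_r$ are
tasks, which we call the \emph{true tasks} of $N$. By (P1) there are only
countably many. Since $a_g\subseteq T_{<\delta}$,
\begin{equation}\label{e:bound}
\text{if $g$ completes the true tasks, then $(a_g,\Gamma_g)$ is a lower bound
of $g$ in $Q$.}
\end{equation}

\begin{lemma}[Fusion]\label{l:fusion}
Given countably many tasks over $N$, there is a rule assigning an $N$-small
set $K_n$ to each finite sequence $p_0\ge\dots\ge p_n$ in $Q\cap N$, with the
following property. If $p_{n+1}\le_{K_n}p_n$ for all $n$, then the filter
generated by the $p_n$ completes all the given tasks.
\end{lemma}

\begin{proof}
List the tasks as $(r_n,R_n)$, each infinitely often. If $p_n\le r_n$, choose
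$L_n\in R_n$ disjoint from $a_{p_n}$. Otherwise let $L_n=\emptyset$. Put
$K_n=L_0\cup\dots\cup L_n$. Then each $L_n$ is disjoint from every $a_{p_m}$.
\end{proof}

\begin{theorem}\label{t:one}
The poset $Q$ is proper and adds an uncountable antichain to $T$. Every
Suslin tree that adds no branch to $T$ remains Suslin after forcing with $Q$.
\end{theorem}

\begin{proof}
Start from any $p_0\in Q\cap N$ and follow the rule for the true tasks. By
Corollary~\ref{c:step}(b) we can meet every dense open set in $N$ along the
way. The lower bound given by \eqref{e:bound} is $(N,Q)$-generic.

Let $S$ be a Suslin tree adding no branch to $T$, and let $\dot D$ name a
dense open subset of $S$. Then $E=\{(s,q):q\Vdash s\in\dot D\}$ is dense
open. Take $N$ containing $S$ and $E$, and follow the rule again, now applying
Corollary~\ref{c:step}(a) to each $s\in S_\delta$ in turn. The lower bound
forces $S_\delta\subseteq\dot D$. So $S$ remains Suslin.

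Let $X$ be the union of the sets $a_p$ over the generic filter. By (P2) it is
unbounded in height. Given $p$ and $t$, we may add the single requirement
$\{t\dn\setminus a_p\}$ to $\Gamma_p$, and this forces $X\cap t\dn$ to be the
finite set $a_p\cap t\dn$. Hence $X$ is the union of the antichains
$\{t\in X:|X\cap t\dn|=n\}$, for $n<\omega$, and one of them is uncountable.
\end{proof}

\section{Iterability of $Q(T)$}\label{s:iter}

\begin{theorem}\label{t:iter}
The poset $Q$ satisfies \textup{(I1)}, \textup{(I2)} and \textup{(I3)}.
\end{theorem}

\begin{proof}
(I1). We prove by induction on $\alpha$ that the generic condition $q$ can be
chosen with $a_q\subseteq N_\alpha$ and $q\le_Kp$, for any given
$N_\alpha$-small $K$. Note that if this holds for a tower which is an element
of a submodel $N'$, and $K$ is $N'$-small, then $q$ can be found in $N'$.
Indeed, $K\cap N_\alpha$ is covered by a small set that belongs to $N'$, and
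elementarity applies.

Starting with $p_0=p$, we choose $p_{n+1}\le_{K\cup K_n}p_n$ in $N_\alpha$,
following the rule for the true tasks of $N_\alpha$. Then $q$ is given by
\eqref{e:bound}. If $\alpha=0$, meet the dense open sets of $N_\alpha$ as
before. If $\alpha$ is a successor, first use the induction hypothesis to make
$p_1$ generic for all $N_\xi$ with $\xi<\alpha$, and then do the same. If
$\alpha$ is a limit, let $\alpha_0=0$ and take successor ordinals
$\alpha_1<\alpha_2<\cdots$ cofinal in $\alpha$. Use the induction hypothesis
to choose $p_{n+1}\in N_{\alpha_{n+1}}$ generic for all $N_\xi$ with
$\alpha_n\le\xi<\alpha_{n+1}$. Genericity for $N_\alpha$ follows by
continuity.

\smallskip
(I2). By Lemma~\ref{l:fusion} and Corollary~\ref{c:step}(b),
\begin{equation}\label{e:many}
\text{any countably many tasks are completed by one $N$-generic $g\ni p$.}
\end{equation}
Read a set $X\subseteq N$ as a code for a sequence of pairs
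$(r_n,\{K_{n,m}:m<\omega\})$, with $r_n\in N$ and $K_{n,m}\subseteq N$. Let
$\Psi$ say that $g$ completes each of these pairs that is a task. This is
first order over $(N,\in,Q,g,X)$. Countably many sets $\mathcal G_X$ have a
common member by \eqref{e:many}. If $X$ lists the true tasks, then every
member of $\mathcal G_X$ has a lower bound by \eqref{e:bound}.

\smallskip
(I3). The isomorphism $\pi$ fixes $T$ and all countable ordinals of $N$. So
$\delta_N=\delta_{N'}$, and $a_{\pi(q)}=a_q$ for $q\in Q\cap N$. Thus if
$(\pi(r),R)$ is a true task of $N'$, then $(r,R)$ is a task over $N$. Apply
\eqref{e:many} to these tasks together with the true tasks of $N$. By
\eqref{e:bound}, $(a_g,\Gamma_g\cup\Gamma_{\pi[g]})$ is a lower bound of
$g\cup\pi[g]$.
\end{proof}

\section{A model with only the intended Suslin trees}\label{s:model}

Fix trees $S^i$ as in Theorem~\ref{t:trees}.

\begin{theorem}\label{t:model}
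Assume CH and $2^{\aleph_1}=\aleph_2$. There is a proper $\aleph_2$-c.c.\
poset of size $\aleph_2$ which adds no reals and forces the following.
\begin{itemize}
\item[$(\dagger)$] Every clique product is Suslin, and every Suslin tree has
a cone that is club-isomorphic to a clique product.
\end{itemize}
\end{theorem}

\begin{proof}
Form a countable support iteration
$\langle P_\alpha:\alpha\le\omega_2\rangle$. At each stage, bookkeeping
presents a tree $T$ on $\w$. Force with $Q(T)$ if no clique product adds a
branch to $T$, and with the trivial poset otherwise. By induction, using
Theorems~\ref{t:one} and~\ref{t:limit}, the iterands are proper and the
clique products remain Suslin. By Theorems~\ref{t:iter} and~\ref{t:shelah},
each $P_\alpha$ adds no reals and is $\aleph_2$-c.c.

Trees on $\w$ and conditions of $Q(T)$ are coded by subsets of $H(\w)$, which
has size $\aleph_1$ and does not change. If $|P_\alpha|\le\aleph_2$, there
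are only $\aleph_2^{\aleph_1}=\aleph_2$ nice $P_\alpha$-names for such
subsets. Using these names keeps the iteration of size $\aleph_2$. By the
chain condition every tree on $\w$ in the final model appears at an earlier
stage, so the bookkeeping can present all of them.

A tree that is Suslin in the final model was passed over when it was
presented. So some clique product adds a branch to it at that stage, and the
same name works in the final model. The next lemma, applied there, completes
the proof.
\end{proof}

\begin{lemma}\label{l:iso}
Suppose all clique products are Suslin, and one of them adds a branch to a
Suslin tree $A$. Then a cone of $A$ is club-isomorphic to a clique product.
\end{lemma}

\begin{proof}
Choose such a product $B$ with as few factors as possible. Passing to a cone,
fix a $B$-name $\dot b$ for a cofinal branch of $A$. Let $C$ be the club of
ordinals $\delta_N$, as $N$ runs through a continuous $\in$-chain of length
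$\w$ of submodels containing all the data. For $\delta=\delta_N$, a node
$x\in B_\delta$ is $N$-generic, so it decides $\dot b$ below $\delta$. Hence
it decides the node $f(x)$ of $\dot b$ on level $\delta$. The map
$f:B\rest C\to A\rest C$ preserves order and levels.

We claim that $f$ is one-to-one. Suppose $x\ne y$ in $B_\delta$ and
$f(x)=f(y)$. Write $x=(w,x')$ and $y=(w,y')$, where $w$ consists of the
coordinates on which they agree. The other coordinates already differ at some
level below $\delta$. So $(w,x',y')$ is a node of a clique product that
belongs to $N$, and is therefore $N$-generic. Identify $N$ with its transitive
collapse. Then $x'$ and $y'$ are mutually generic over $N[w]$, and the branch
below $f(x)$ belongs to
\[
N[w,x']\cap N[w,y']=N[w].
\]
If $w$ is empty, elementarity gives a cofinal branch in the Suslin tree $A$.
Otherwise it shows that a proper subproduct of $B$ adds a branch to $A$. Both
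are impossible.

So $f$ is an isomorphism onto an uncountable downward closed subset of the
Suslin tree $A\rest C$. This subset includes the cone of some $f(x)$, and
then $B[x]$ is club-isomorphic to $A[f(x)]$.
\end{proof}

\section{The graphs that remain represented}\label{s:graphs}

\begin{theorem}\label{t:graphs}
Suppose that the graph $G$ of Theorem~\ref{t:trees} is triangle-free and that
$(\dagger)$ holds. Let $G'$ be a triangle-free graph in which every vertex has
at least two neighbors. If some family of trees $A^u$ represents $G'$, then
$G'$ is isomorphic to an induced subgraph of $G$.
\end{theorem}

\begin{proof}
Each $A^u$ is Suslin, because $u$ has a neighbor. Choose a clique product
$B^u$ club-isomorphic to a cone of $A^u$, and let $d(u)$ be its support. For
$u\ne v$,
\begin{equation}\label{e:adj}
u\text{ is adjacent to }v\iff d(u)\cup d(v)\text{ is a clique of }G.
\end{equation}
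Indeed, if $u,v$ are adjacent, then $B^u\otimes B^v$ is Suslin, so no two of
its factors have opposed indices. Conversely, let $d(u)\cup d(v)$ be a clique.
Take a node of $B^u\otimes B^v$ whose coordinates are distinct. Its cone is a
clique product, so $A^u\otimes A^v$ has a Suslin cone, and $u,v$ are not
opposed.

If $d(u)$ had more than one element, it would be a maximal clique of $G$. Any
two neighbors $v,w$ of $u$ would then satisfy $d(v)\cup d(w)\subseteq d(u)$,
and $u,v,w$ would form a triangle. So each $d(u)$ is a singleton. If
$d(u)=d(v)$ with $u\ne v$, then $u$, $v$ and any other neighbor of $u$ form a
triangle. So $d$ is one-to-one, and by \eqref{e:adj} it gives the required
isomorphism.
\end{proof}

\section{Encoding a structure}\label{s:code}

Our language has unary symbols $P$, $\mathit{Zero}$ and binary symbols $<$,
$\mathit{Succ}$, $\mathit{Lad}$, $\mathit{Dia}$, $\epsilon$. An ordered pair of
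distinct elements can have only finitely many atomic types. Number these
types $4,5,\dots,m$.

For an infinite structure $M$ in this language, define a graph $G(M)$ as
follows. Start with the elements of $M$ as vertices. For each ordered pair
$(a,b)$ of distinct elements, add a path $a,x,y,b$ through two new vertices.
If the pair has type $k$, add also a cycle of length $k$ consisting of $x$ and
$k-1$ new vertices. The graph $G(M)$ is triangle-free, and every vertex has
at least two neighbors.

\begin{lemma}\label{l:gadget}
An embedding $e:G(M')\to G(M)$ restricts to an embedding of the structure
$M'$ into $M$.
\end{lemma}

\begin{proof}
The elements are exactly the vertices of infinite degree, so $e$ maps $M'$
into $M$. The path $a,x,y,b$ is sent to one of the two paths of length $3$
between $e(a)$ and $e(b)$. Since $x$-vertices have degree $4$ and
$y$-vertices have degree $2$, it is the path added for $(e(a),e(b))$. The
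cycle attached at $x$ is sent to a cycle through $e(x)$ avoiding $e(a)$ and
$e(y)$. This must be the cycle attached at $e(x)$. So $(a,b)$ and
$(e(a),e(b))$ have the same type.
\end{proof}

\subsection{Proof of Theorem A}

\paragraph{The model.}
Fix a diamond sequence and an enumeration $\langle h_\xi:\xi<\w\rangle$ as in
Section~\ref{s:trees}. For each limit $\delta<\w$ fix a cofinal set
$C_\delta\subseteq\delta$ of order type $\omega$. Expand $(\w,<,\mathsf P)$ to
$M$ as follows.
\begin{itemize}
\item $\mathit{Zero}$ holds of $0$ only, and $\mathit{Succ}$ is the successor
relation.
\item $\mathit{Lad}(\xi,\delta)$ holds iff $\delta$ is a limit and
$\xi\in C_\delta$.
\item $\mathit{Dia}(\xi,\delta)$ holds iff $\xi$ is in the $\delta$th set of
the diamond sequence.
\item $\xi\mathrel\epsilon\eta$ holds iff $h_\xi\in h_\eta$.
\end{itemize}
Regard a vertex of $G(M)$ as a triple $(a,b,j)$, where $a,b\in M$ and $j$
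comes from a fixed finite set of integers. List the vertices in type $\w$
according to the enumeration $h$. Now carry out the construction of
Theorem~\ref{t:trees} for $G(M)$, using at each limit level the $h$-first
suitable sequence of approximations. This gives a tree $S^u$ for each vertex
$u$.

Through $h$, the structure $M$ is $(H(\w),\in)$ with additional predicates.
The enumeration $h$, the sets $Z_\delta$ and the graph are definable from
these. The construction is a recursion of length $\w$ whose steps are first
order over this structure and whose proper initial segments belong to
$H(\w)$. So there are first-order formulas, with the vertex $u$ as a
parameter, which define in $M$ a copy of $S^u$, its order, and its level
function into $(\w,<)$. Another formula defines an injective pairing
function. None of these formulas depends on $\mathsf P$ or on the choices made
above.

\paragraph{The sentence.}
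The sentence $\psi$ says the following about a structure $M'$.
\begin{enumerate}
\item The order $<$ is linear and uncountable, with countable proper initial
segments. It has a least element, which alone satisfies $\mathit{Zero}$, and
$\mathit{Succ}$ is its immediate successor relation. For each limit point $y$,
the set $\{x:\mathit{Lad}(x,y)\}$ is a cofinal subset of $\{x:x<y\}$. The
pairing formula defines an injection of $M'\times M'$ into $M'$.

\item For each vertex $u$ of $G(M')$, the formulas define a partial order
$U^u$ with a strictly increasing level function onto $(M',<)$. Its levels are
countable. Each node has exactly one predecessor on each lower level, an
extension on each higher level, and two incomparable extensions.

\item If $u,v$ are adjacent, then $U^u\otimes U^v$ has no uncountable
antichain. If they are opposed, then each cone of $U^u\otimes U^v$ has one.
\end{enumerate}
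This is a single sentence of $L(Q^{MM})$. Quantification over vertices and
adjacency are first order in $M'$. Uncountability of a definable set is
expressed by $Qxy\,\varphi(x)$. The pairing function codes nodes of a product
by single elements, so $Q$ can express the existence of an uncountable
antichain.

By Theorem~\ref{t:trees}, $M\models\psi$. This proves part 1.

\paragraph{Uniqueness.}
Assume $2^{\aleph_1}=\aleph_2$, and pass to the extension given by
Theorem~\ref{t:model}. The trees $S^u$ still represent $G(M)$, so $M$ still
satisfies $\psi$.

Let $M'$ be any model of $\psi$ there. Choose an increasing cofinal sequence
$\langle c_\alpha:\alpha<\w\rangle$ in $M'$. Let $A^u$ be the set of sequences
$\langle t\rest c_\beta:\beta<\alpha\rangle$, where $\alpha<\w$ and
$t\in U^u$ has level $c_\alpha$, ordered by extension. This is a tree in the
sense of Section~\ref{s:pre}. Its successor levels form a copy of the
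restriction of $U^u$ to the levels $c_\alpha$. Any antichain can be moved up
to those levels, so by clause 3 the trees $A^u$ represent $G(M')$.
Theorem~\ref{t:graphs} and Lemma~\ref{l:gadget} now give an embedding
$e:M'\to M$.

In particular $M'$ has order type $\w$, and we identify its order with
$(\w,<)$. We show by induction that $e$ is the identity. The symbols
$\mathit{Zero}$ and $\mathit{Succ}$ take care of $0$ and of successors. Suppose
$e$ is the identity below a limit $\delta$. Then
$\{\xi:\mathit{Lad}^{M'}(\xi,\delta)\}$ is cofinal in $\delta$ and is included
in $C_{e(\delta)}$. Every infinite subset of $C_{e(\delta)}$ has supremum
$e(\delta)$, so $e(\delta)=\delta$. Hence $e$ is an isomorphism. \qed

\subsection{The well-order and incompactness}\label{s:cor}

Given $Y\subseteq H(\w)$, for instance a well-order of the reals, take
$\mathsf P=\{\xi:h_\xi\in Y\}$. In the extension $H(\w)$ is unchanged. So
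$y\in Y$ iff some model of $\psi$ with universe $\w$ has an element which
satisfies $P$ and whose $\epsilon$-collapse is $y$. This statement is
$\Sigma^2_2$. One existential quantifier over subsets of $H(\w)$ gives the
model and the antichains that clause 3 demands. One universal quantifier
excludes the antichains that it forbids, and the rest is first order over
$H(\w)$. Replacing $P$ by its negation defines the complement of $Y$. Thus $Y$
is $\Delta^2_2$.

The hypotheses of Theorem A can be forced over any universe without adding
reals: add a Cohen subset of $\w$, and then one of $\omega_2$.

Finally, in the extension the theory $\{\psi\}\cup\{c_{n+1}<c_n:n<\omega\}$,
with new constants $c_n$, is finitely satisfiable and has no model. So
$L(Q^{MM})$ is not countably compact there.

\section*{References}

\begin{description}
\item[U. Abraham] [2010] \emph{Proper forcing}, in Handbook of Set Theory
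(M. Foreman and A. Kanamori, eds.), Springer, pp.~333--394.

\item[U. Abraham and S. Shelah] [1985] \emph{Isomorphism types of Aronszajn
trees}, Israel J. Math. 50, pp.~75--113.

\item[U. Abraham and S. Shelah] [1993] \emph{A $\Delta^2_2$ well-order of the
reals and incompactness of $L(Q^{MM})$}, Ann. Pure Appl. Logic 59, pp.~1--32;
arXiv:math/9812115.

\item[U. Abraham and S. Todor\v{c}evi\'c] [1997] \emph{Partition properties
of $\w$ compatible with CH}, Fund. Math. 152, pp.~165--181.

\item[K. J. Devlin and H. Johnsbr\aa ten] [1974] \emph{The Souslin Problem},
Lecture Notes in Math. 405, Springer.

\item[M. Golshani] [2023] \emph{The Abraham--Shelah $\Delta^2_2$-well-ordering
of the reals}, arXiv:2303.05145.

\item[Z. Hedrl\'{\i}n and A. Pultr] [1965] \emph{Symmetric relations
(undirected graphs) with given semigroups}, Monatsh. Math. 69, pp.~318--322.

\item[M. Magidor and J. Malitz] [1977] \emph{Compact extensions of $L(Q)$},
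Ann. Math. Logic 11, pp.~217--261.

\item[T. Miyamoto] [1993] \emph{$\w$-Souslin trees under countable support
iterations}, Fund. Math. 142, pp.~257--261.

\item[S. Shelah] [1998] \emph{Proper and Improper Forcing}, second edition,
Springer.

\item[S. Todor\v{c}evi\'c] [2000] \emph{A dichotomy for P-ideals of countable
sets}, Fund. Math. 166, pp.~251--267.

\item[P. Vop\v{e}nka, A. Pultr and Z. Hedrl\'{\i}n] [1965] \emph{A rigid
relation exists on any set}, Comment. Math. Univ. Carolinae 6, pp.~149--155.
\end{description}

\end{document}
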